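\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\newtheorem*{Maintheorem}{Main Theorem}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Not}{Notation}

\title[The number of cohomology algebras of $p$-groups]{The number of cohomology algebras of $p$-groups of fixed nilpotency class or rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $d,c\geq 2$. The $d$-generated finite $p$-groups of nilpotency class at most $c$ have at most $p^{360\,d^{2c}/c^2}$ mod $p$ cohomology algebras between them, and this is optimal up to the constant in the exponent. For $p$-groups of rank at most $r$ we prove the bound $p^{O(r^5\log^4r)}$. We also show that the cohomology algebra is eventually constant along every coclass family.
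\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. An infinite family of finite $p$-groups may have only finitely many mod $p$ cohomology algebras. J. F. Carlson \cite{Carlson} showed this for the $2$-groups of a given coclass. A. D\'iaz Ramos, O. Garaialde Oca\~na and J. Gonz\'alez-S\'anchez \cite{DGG1} showed it for the $d$-generated $p$-groups of class smaller than $p$, and the last two authors then allowed any fixed class \cite{GG}. Finally P. Symonds \cite{Sy} proved it for the $p$-groups of a given rank. This settled the conjectures of \cite{DGG1} and \cite{Carlson}, and it was extended to profinite groups in \cite{Sy2}.

These theorems do not say how many algebras there are. Their proofs list all the spectral sequences, or all the presentations, that could occur. In \cite{Sy} the relations have degree up to $p^{O(r\log r)}$, where $r$ is the rank, and the resulting bound is at least exponential in $p$.

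In this paper we determine the order of magnitude of the logarithm of the number of algebras in the setting of \cite{DGG1,GG}. Let $\nu(p,d,c)$ be the number of isomorphism types of graded algebras $H^*(G;\F_p)$, where $G$ is a finite $p$-group with at most $d$ generators and class at most $c$.

\begin{Maintheorem}
Let $d,c\geq2$ and put $D=d^c/c$.
\begin{itemize}
\item[(a)] For every prime $p$ we have $\nu(p,d,c)\leq p^{360D^2}$.
\item[(b)] Let $\varepsilon>0$. For all but finitely many pairs $(d,c)$, the inequality $\nu(p,d,c)\geq p^{(1/4-\varepsilon)D^2}$ holds for every prime $p$.
\end{itemize}
\end{Maintheorem}

In particular, for odd $p$ the best possible function in the main theorem of \cite{DGG1} is $p^{\Theta(d^{2p-2}/p^2)}$, with absolute implied constants and finitely many exceptional pairs $(p,d)$.

We also obtain a bound that is polynomial in $p$ for all the groups covered by \cite[Theorem 1.1]{Sy}. Let $\nu_{\rk}(p,r)$ be the number of cohomology algebras of finite $p$-groups of rank at most $r$.

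\begin{ThmB}
There is an absolute constant $C$ such that, for all $p$ and all $r\geq2$,
\[
p^{\frac2{27}r^3-Cr^2}\leq\nu_{\rk}(p,r)\leq p^{Cr^5(\log r)^4}.
\]
\end{ThmB}

Both upper bounds come from criteria for two groups to have isomorphic cohomology algebras. The second criterion also applies to coclass families. The groups in such a family are extensions of the form below (see \cite{EG} and \cite[\S6.2]{EF}), so the next result proves the conjecture, stated by B. Eick and D. J. Green in \cite{EG,EG2}, that almost all of them have the same cohomology.

\begin{ThmC}
Let $P$ be a finite $p$-group, $T$ a $\Z_pP$-lattice and $T_0$ a sublattice of finite index. Let $\rho\in Z^2(P,T)$ and $\eta\in C^2(P,T)$ be normalized, with $\delta\eta\in Z^3(P,T_0)$. Let $G_n$ be the extension of $T/p^nT_0$ by $P$ with cocycle $\rho+p^n\eta$. Then the algebras $H^*(G_n;\F_p)$ are isomorphic for all sufficiently large $n$.
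\end{ThmC}

For part (a) of the Main Theorem we write $G=F/K$ with $F$ free nilpotent, and show by a cancellation argument that $H^*(G;\F_p)$ depends only on a small quotient of $K$. The subgroups used for this are group analogues of the ideal $\widehat I$ of \cite[\S3]{DGG1}; related central extensions appear in \cite{GG}. For part (b) we find many quiver representations inside the cup product. The case $c=2$ is the enumeration of G. Higman \cite{Higman}. Theorems B and C combine the degree bounds of \cite{Sy} with polynomial cochains, a tool used for nilpotent spaces by T. Ekedahl \cite{Ek}. Isomorphisms between the cohomology of groups of the same coclass were studied earlier in \cite{DGG}.

\begin{Not}
We write $H^*(G)=H^*(G;\F_p)$, and $X^*$ for the dual of an $\F_p$-module $X$. For pro-$p$ groups, subgroups are closed and cohomology is continuous. The minimal number of generators of $G$ is $d(G)$, and the rank of $G$ is the largest value of $d(H)$ for $H\leq G$. We abbreviate $[B,A,\dots,A]$, with $m$ copies of $A$, to $[B,{}_mA]$. The constants in $O(\cdot)$ are absolute.
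\end{Not}

\section{Preliminaries}

\subsection{Powerful groups and collection formulae}
A pro-$p$ group $U$ is \emph{powerful} if $[U,U]\leq U^p$, or $[U,U]\leq U^4$ when $p=2$. Let $U$ be powerful and finitely generated. We use the following facts from \cite[Chapters 1--4]{DDMS}. Each $U^{p^i}$ is powerful, has Frattini subgroup $U^{p^{i+1}}$, and is generated by the $p^i$-th powers of any generating set of $U$. The numbers $d(U^{p^i})$ are non-increasing, and $[U^{p^i},U^{p^j}]\leq U^{p^{i+j+1}}$. If $U$ is torsion-free then it is uniform, and $H^*(U)$ is the exterior algebra on $H^1(U)$ by Lazard's theorem \cite{La}.

We also need two consequences of the Hall--Petrescu formula \cite[\S2]{FGJ}. If $H$ is a pro-$p$ group, $x,y\in H$ and $A,B\unlhd H$, then
\begin{align}
(xy)^{p^n}&\equiv x^{p^n}y^{p^n}\quad\text{modulo}\quad\gamma_2(H)^{p^n}\prod_{j=1}^n\gamma_{p^j}(H)^{p^{n-j}},\label{HP1}\\
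[A^{p^n},B]&\leq\prod_{j=0}^n[B,{}_{p^j}A]^{p^{n-j}}.\label{HP2}
\end{align}

\subsection{Groups with standard cohomology}

\begin{Defi}
We call $H^*(M)$ \emph{standard on} $(x,y)$ if
\[
H^*(M)=\Lambda(x_1,\dots,x_h)\otimes\F_p[y_1,\dots,y_h],\qquad|x_i|=1,\quad|y_i|=2.
\]
In particular $x_i^2=0$, also when $p=2$.
\end{Defi}

Note that a class of degree one has square zero if it lifts to $\Z/p^2$. The following lemma is a variant of T. Weigel's theorem \cite{Weigel} with explicit generators.

\begin{Lem}\label{lem:standard}
Let $N$ be a finitely generated torsion-free pro-$p$ group with $[N,N]\leq N^{p^2}$. Let $J\leq N^{p^2}$ be an open subgroup with $[J,N]\leq J^{p^2}$. Then $H^*(N/J)$ is standard on $(x,y)$, where $x$ is any basis of $H^1(N/J)$ and the $y_i$ are the components of the class of the central extension $J/J^p\to N/J^p\to N/J$.
\end{Lem}

\begin{proof}
The groups $N$ and $J$ are uniform, of dimension $h$ say. The $x_i$ lift to $\Z/p^2$, because $N/N^{p^2}\cong(\Z/p^2)^h$. The spectral sequence of $J\to N\to N/J$ has $E_2=H^*(N/J)\otimes\Lambda(u_1,\dots,u_h)$, with $d_2u_i=y_i$ for a suitable basis $u$ of $H^1(J)$. Inflation onto $H^*(N)=\Lambda(x)$ is surjective, so $E_\infty=\Lambda(x)$ lies in the bottom row.

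Consider the spectral sequence with $E_2'=\Lambda(x)\otimes\F_p[y]\otimes\Lambda(u)$ and $d_2u_i=y_i$. It has $E'_3=E'_\infty=\Lambda(x)$. The obvious morphism $E'\to E$ is bijective on the fibre and on $E_\infty$. By Zeeman's comparison theorem \cite[Theorem 3.26]{McC}, it is bijective on the base.
\end{proof}

\begin{Lem}\label{lem:cancel}
Let $M,M'$ be normal subgroups of a finite group $Z$. Let $x_i\in H^1(Z)$ and $y_i\in H^2(Z)$, with $x_i^2=0$. If $H^*(M)$ and $H^*(M')$ are both standard on the restrictions of $(x,y)$, then $H^*(Z/M)\cong H^*(Z/M')$.
\end{Lem}

\begin{proof}
By the Leray--Hirsch theorem, the algebra homomorphism $H^*(Z/M)\otimes\Lambda(x)\otimes\F_p[y]\to H^*(Z)$ is bijective. Hence $H^*(Z/M)\cong H^*(Z)/(x,y)$. The same holds for $M'$.
\end{proof}

\subsection{Groups of bounded rank}
The next theorem is needed only for Theorems B and C. All that we use about $\Omega$-extendible groups is contained in it.

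\begin{Thm}[Symonds]\label{thm:Sy}
Let $G$ be a finite $p$-group of rank at most $r$, where $r\geq2$, and put $q=p^{r(\lceil\log_2r\rceil+3)}$.
\begin{itemize}
\item[(a)] $G$ has a characteristic powerful $\Omega$-extendible subgroup of index at most $q$.
\item[(b)] Subgroups of $\Omega$-extendible groups are $\Omega$-extendible. A powerful $\Omega$-extendible group has the cohomology algebra of an abelian $p$-group.
\item[(c)] $\dim H^i(G)\leq b_i:=\binom{r(\lceil\log_2r\rceil+4)+i-1}{i}$.
\item[(d)] The graded-commutative algebra $H^*(G)$ has a presentation with generators and relations of degree at most $\ell:=4(q+r)qp^r$.
\end{itemize}
\end{Thm}

\begin{proof}
In \cite{Sy}, part (a) is Theorem 4.1, part (b) follows from Proposition 3.3 and Theorem 3.4, and part (c) is Theorem 1.2. Section 5 there gives at most $q+r$ parameters of degree at most $2qp^r$, and the proof of Proposition 2.1 there yields (d).
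\end{proof}

\section{Finitely generated nilpotent pro-$p$ groups}\label{sec:nil}

Fix $d,c\geq2$. Let $\Phi$ be the free pro-$p$ group on $f_1,\dots,f_d$, let $F=\Phi/\gamma_{c+1}(\Phi)$, and write $\gamma_i=\gamma_i(F)$. The group $\gamma_i(\Phi)/\gamma_{i+1}(\Phi)$ is a free $\Z_p$-module, of rank $w_i$ say. Put $W=w_1+\dots+w_c$. Witt's formula gives $d^i-2d^{i/2}\leq iw_i\leq d^i$. Therefore $w_{c-k}\leq(k+1)d^{-k}D$ for $0\leq k<c$, and summing over $k$ we get
\begin{equation}\label{eq:witt}
W\leq4D,\qquad d(W-w_c)\leq6D,\qquad\sum_{i=1}^c(c-i+1)w_i\leq12D.
\end{equation}

For an open normal subgroup $K$ of $F$ and $s\geq0$, define
\[
K_i=K\cap\gamma_i,\qquad K(s)=\prod_{i=1}^cK_i^{\,p^{3(c-i)+s}}.
\]
The module $K_i/K_{i+1}$ is free of rank $w_i$. An \emph{adapted basis} of $K$ is a sequence $a_1,\dots,a_W$ obtained by lifting a basis of each $K_i/K_{i+1}$, in increasing order of $i$. We write $i(m)$ for the index $i$ to which $a_m$ belongs, and call it the \emph{level} of $a_m$.

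\begin{Lem}\label{lem:Ks}
Let $K$ and $B$ be open normal subgroups of $F$, and let $s,t\geq0$.
\begin{itemize}
\item[(a)] $[K(s),B]\leq(K\cap B)(s+3)$.
\item[(b)] $K(s)$ is uniform and $K(s)^{p^t}=K(s+t)$.
\item[(c)] Put $n_i=3(c-i)+s$. Then $K(s)$ is generated by the elements $a_m^{p^{n_{i(m)}}}$. Each element of $K/K(s)$ has a unique normal form $\prod_ma_m^{e_m}$ with $0\leq e_m<p^{n_{i(m)}}$. The normal form of an element of $K_i$ involves only levels at least $i$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $ip^j\geq i+j$, we have $[B,{}_{p^j}K_i]\leq(K\cap B)_{i+j+1}$. Also $n_i-j\geq n_{i+j+1}+3$. So (a) follows from \eqref{HP2}. In particular $[K(s),K(s)]\leq K(s+3)\leq K(s)^{p^3}$. Thus $K(s)$ is powerful and torsion-free, and raising its defining generators to the power $p^t$ gives (b).

For (c), put $P_i=\prod_{l\geq i}K_l^{p^{n_l}}$. We have $\gamma_2(K_i)\leq K_{i+1}$, $\gamma_{p^j}(K_i)\leq K_{i+j}$ and $n_i-j\geq n_{i+j}$. By \eqref{HP1}, the map $x\mapsto x^{p^{n_i}}$ induces an epimorphism $K_i/K_{i+1}\to P_i/P_{i+1}$. As $K_i/K_{i+1}$ is torsion-free, it follows that $P_i\cap K_{i+1}=P_{i+1}$, and that $P_i/P_{i+1}$ is identified with $p^{n_i}(K_i/K_{i+1})$. By induction $K(s)\cap K_i=P_i$ for all $i$, and (c) follows.
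\end{proof}

Put $\overline K=K/K(3)$. This is a finite group with an action of $F$. By Lemma \ref{lem:Ks}(a), the subgroup $F(0)$ acts trivially on it. The inclusion $K\leq F$ induces a homomorphism $\partial\colon\overline K\to F/F(2)$.

\begin{Thm}\label{thm:compare}
Let $K,K'$ be open normal subgroups of $F$. Suppose that there is an $F$-equivariant isomorphism $\theta\colon\overline K\to\overline{K'}$ that maps $K(2)/K(3)$ onto $K'(2)/K'(3)$ and satisfies $\partial'\theta=\partial$. Then $H^*(F/K)\cong H^*(F/K')$ as graded algebras.
\end{Thm}

\begin{proof}
Put $N=F(0)$, $J=K(2)$ and $J'=K'(2)$. By Lemma \ref{lem:Ks}, we have $J^p=K(3)$ and
\[
[N,F]\leq N^{p^2}=F(2),\qquad J\leq N^{p^2},\qquad[J,F]\leq J^{p^2},
\]
and likewise for $J'$. So Lemma \ref{lem:standard} applies to $N/J$ and to $N/J'$. Define
\begin{align*}
E&=\{(f,f')\in F\times F\mid f^{-1}f'\in N\},\\
R&=\{(a,a')\in K\times K'\mid\theta(\bar a)^{-1}\bar a'\in J'/J'^p\},
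\end{align*}
and let
\begin{align*}
\varphi&\colon E\to N/N^{p^2},&(f,f')&\mapsto f^{-1}f'N^{p^2},\\
\psi&\colon R\to J'/J'^p,&(a,a')&\mapsto\theta(\bar a)^{-1}\bar a'.
\end{align*}
Both maps are homomorphisms, because $F$ centralizes their targets. As $\partial'\theta=\partial$ and $J'\leq F(2)$, we have $R\leq\ker\varphi$. If $(f,f')\in E$, then $f$ and $f'$ act in the same way on $\overline{K'}$. Since $\theta$ is equivariant, it follows that $R$ is normal in $E$ and that $\psi$ is invariant under conjugation by $E$.

Let $Z=E/R$. The first projection maps $E$ onto $F$ and $R$ onto $K$, and $R\cap(1\times N)=1\times J'$. So it induces an epimorphism $Z\to F/K$ whose kernel is $M'=(1\times N)R/R\cong N/J'$. In the same way, the second projection induces an epimorphism $Z\to F/K'$ with kernel $M\cong N/J$.

Let $x_i\in H^1(Z)$ be the reductions modulo $p$ of the components of $\varphi$. They lift to $\Z/p^2$, and they restrict to bases of $H^1(M)$ and $H^1(M')$. Let $y_i\in H^2(Z)$ be the components of the class of the central extension
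\[
1\to J'/J'^p\to E/\ker\psi\to Z\to1.
\]
Over $M'$ this extension is $N/J'^p$. Over $M$ it is $N/J^p$, with the kernel identified with $J'/J'^p$ by $a\mapsto\theta(a)^{-1}$. By Lemma \ref{lem:standard}, both $H^*(M)$ and $H^*(M')$ are standard on $(x,y)$. Now Lemma \ref{lem:cancel} applies.
\end{proof}

\section{Counting arguments}

We keep the notation of Section \ref{sec:nil}.

\subsection{The upper bound}

\begin{Prop}\label{prop:upper}
We have $\nu(p,d,c)\leq p^{360D^2}$.
\end{Prop}

\begin{proof}
For each open normal subgroup $K$ of $F$, choose an adapted basis and record
\begin{itemize}
\item[(i)] the elements $\partial a_m\in F/F(2)$, for all $m$;
\item[(ii)] the normal form of $[a_m,f_l]$ in $\overline K$, for all $l$ and all $m$ with $i(m)<c$.
\end{itemize}
By Lemma \ref{lem:Ks}(c) and \eqref{eq:witt}, the orders of $F/F(2)$ and $\overline K$ are at most $p^{36D}$. There are $W+d(W-w_c)\leq10D$ entries, so there are at most $p^{360D^2}$ records. It suffices to construct the map $\theta$ of Theorem \ref{thm:compare} when $K$ and $K'$ have the same record.

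Let $\Psi$ be the abstract free group on $t_1,\dots,t_W$, where $t_m$ is given level $i(m)$. Let $\pi\colon\Psi\to\overline K$ and $\pi'\colon\Psi\to\overline{K'}$ send $t_m$ to $a_m$ and to $a_m'$. Define an endomorphism $\alpha_l$ of $\Psi$ by multiplying $t_m$ on the right by the word recorded in (ii), and fixing $t_m$ if $i(m)=c$. Both $\pi$ and $\pi'$ carry $\alpha_l$ to the action of $f_l$.

Write $\partial a_m=\partial'a'_m$ as a positive word in the $f_l$, and let $\beta_m$ be the corresponding composite of the $\alpha_l$. As $F(2)$ acts trivially on $\overline K$ and $\overline{K'}$, the relations
\[
t_m^{-1}t_nt_m=\beta_m(t_n),\qquad t_m^{p^{3(c-i(m))+3}}=1
\]
hold in both groups. Each $\beta_m(t_n)$ is $t_n$ times a word in generators of higher level. So in the group presented by these relations, the subgroups generated by the $t_m$ with $i(m)\geq i$ form a central series. The power relations then bound the order of this group by $|\overline K|=|\overline{K'}|$. Hence $\ker\pi=\ker\pi'$.

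The resulting isomorphism $\theta\colon a_m\mapsto a_m'$ is equivariant and satisfies $\partial'\theta=\partial$. It maps $K(2)/K(3)$ onto $K'(2)/K'(3)$ by Lemma \ref{lem:Ks}(c).
\end{proof}

\subsection{Tools for the lower bound}
Recall that $\F_p^n$ has at least $p^{t(n-t)}$ subspaces of dimension $t$.

\begin{Lem}\label{lem:class2}
For $0\leq t\leq w_2=\binom d2$, the $d$-generated groups of order $p^{d+t}$ and class at most $2$ have at least $p^{t(w_2-t)-d^2}$ cohomology algebras.
\end{Lem}

\begin{proof}
Let $\Theta$ be a $t$-dimensional subspace of the span of the classes $x_ix_j$, $i<j$, in $H^2((\Z/p)^d)$. Let $G$ be the corresponding central extension of $(\Z/p)^d$ by $\Theta^*$. By the five-term exact sequence, the $x_i$ form a basis of $H^1(G)$, and $\Theta$ is the space of linear relations between the $x_ix_j$ in $H^2(G)$. So $H^*(G)$ and a basis of $H^1(G)$ determine $\Theta$.
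\end{proof}

For larger $c$ we use quivers. Fix $a,b\geq1$ and vector spaces $X,X'$ of dimensions $m,m'$. A linear map $\beta\colon X'\otimes X\to Y$ is a representation $X'\rightrightarrows Y$ of the quiver with two vertices and $m$ parallel arrows. We say that $\beta$ \emph{occurs} in $H^*(G)$ if, for some linear map $\iota\colon X\to H^a(G)$, it is a direct summand of the representation $H^b(G)\rightrightarrows H^{a+b}(G)$ given by multiplication by $\iota(X)$.

\begin{Lem}\label{lem:KS}
Let $h_i=\dim H^i(G)$. The maps $\beta$ that occur in $H^*(G)$ have at most $p^{mh_a+m'^2}(h_b+1)^{m'}$ different kernels.
\end{Lem}

\begin{proof}
There are $p^{mh_a}$ choices for $\iota$. Fix one, and decompose $H^b(G)\rightrightarrows H^{a+b}(G)$ into indecomposables. At most $h_b$ of these have non-zero source. By the Krull--Schmidt theorem, $\beta$ is isomorphic to the sum of at most $m'$ of them and a representation with zero source. This gives at most $(h_b+1)^{m'}$ choices. The kernel is then determined by an identification of the source with $X'$, and there are at most $p^{m'^2}$ of these.
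\end{proof}

Let $I$ be the augmentation ideal of $\F_p[[\Phi]]$. Put $V=I/I^2$, so that $I^j/I^{j+1}=V^{\otimes j}$, and put $M_j=\F_p[[\Phi]]/I^j$.

\begin{Lem}\label{lem:ext}
Let $j\geq1$, let $M$ be a finite $\F_p[[\Phi]]$-module with $I^{j+1}M=0$, and let $U=M/IM$. Then $H^0(\Phi,M^*)=U^*$ and $H^1(\Phi,M_j^*)=(V^{\otimes j})^*$. The kernel of the cup product
\[
(V^{\otimes j})^*\otimes U^*\to H^1(\Phi,M_j^*\otimes M^*)
\]
determines the kernel of the multiplication map $\mu\colon V^{\otimes j}\otimes U\to M$.
\end{Lem}

\begin{proof}
For a finite module $Y$, the group $H^1(\Phi,M_j^*\otimes Y)=\Ext^1(M_j,Y)$ is the quotient of $\Hom_\Phi(I^j,Y)$ by the maps $v\mapsto v\lambda$ with $\lambda\in Y$. For $Y=\F_p$ this is $(V^{\otimes j})^*$. The cup product sends $\phi\in(V^{\otimes j}\otimes U)^*$ to the class of the map $v\mapsto\phi(v\otimes\,\cdot\,)\in U^*\subseteq M^*$. This class vanishes exactly when $\phi(v\otimes u)=\lambda(\mu(\check v\otimes u))$ for some $\lambda\in M^*$, where $v\mapsto\check v$ is the antipode. So, up to the antipode, the kernel is the annihilator of $\ker\mu$.
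\end{proof}

The next lemma transfers these products to a finite group. Suppose that $j\geq1$ and $c>2j$. Then $B=\gamma_{c-j}$ is abelian, and we regard it as a $\Z_p[[\Phi]]$-module.

\begin{Lem}\label{lem:retract}
Let $L$ be a submodule of $B$. Put $\bar L=L/pL$ and $S^n=\Sym^n(\bar L^*)$. There are a finite quotient $G$ of $F$ with $d(G)=d$ and, for $0\leq n\leq2$, linear maps
\begin{align*}
\iota&\colon H^0(\Phi,\bar L^*)\to H^2(G),&\iota&\colon H^1(\Phi,(\bar L^*)^{\otimes n})\to H^{2n+1}(G),\\
\rho&\colon H^2(G)\to H^0(\Phi,\bar L^*),&\omega&\colon H^{2n+1}(G)\to H^1(\Phi,S^n),
\end{align*}
with the following properties.
\begin{itemize}
\item[(a)] If $n\leq1$, then $\iota(\zeta)\iota(\lambda)=\iota(\zeta\cup\lambda)$ for $\zeta\in H^1(\Phi,(\bar L^*)^{\otimes n})$ and $\lambda\in H^0(\Phi,\bar L^*)$.
\item[(b)] If $n\leq1$, then $\omega(\eta\alpha)=\omega(\eta)\rho(\alpha)$ for $\eta\in H^{2n+1}(G)$ and $\alpha\in H^2(G)$.
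\item[(c)] $\rho\iota$ is the identity, and $\omega\iota$ is induced by $(\bar L^*)^{\otimes n}\to S^n$.
\end{itemize}
Moreover, $\dim H^2(G)\leq(d+4)D$ and $\dim H^3(G)\leq(4D)^3$.
\end{Lem}

\begin{proof}
The subgroup $\Phi\cap(1+I^{c+1})$ is open and contains $\gamma_{c+1}(\Phi)$. Let $F_0$ be its image in $F$. After multiplying $L$ by a power of $p$, we may assume that $p^{-3}L\subseteq B\cap F_0$. Choose an open normal subgroup $J\leq F_0$ of $F$ with $J\cap p^{-3}L\subseteq pL$, and put $G=F/JL$. For $t\leq3$, the group $A_t=p^{-t}L/L$ is an abelian normal subgroup of $G$. Let $\tau\in H^2(G,\bar L)$ be the class of the extension $F/J(pL)$.

For $n\leq2$ we have $I^{2j+1}(\bar L^*)^{\otimes n}=0$, and $2j+1\leq c$. Hence every $1$-cocycle of $\Phi$ with values in $(\bar L^*)^{\otimes n}$ factors through $F/F_0$, which is a quotient of $G/A_3$. So we may define $\iota(\lambda)=\lambda\cup\tau$ and $\iota(\zeta)=\zeta\cup\tau^n$. Then (a) holds.

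For $t\geq2$ the algebra $H^*(A_t)$ is standard, and restriction to $A_{t-1}$ kills $H^1(A_t)$. So restriction from $A_3$ to $A_2$ is zero in odd degrees. Restriction from $A_2$ to $A_1$ has as image the polynomial algebra on the Bocksteins of $H^1(A_1)\cong\bar L^*$. This gives a $\Phi$-equivariant algebra map $\pi\colon H^*(A_2)\to\Sym(\bar L^*)$. Over $A_1$ the extension $\tau$ is $p^{-1}L/pL$. So, with the appropriate choice of sign, $\pi(\tau|_{A_2})$ is the canonical element of $\bar L^*\otimes\bar L$. Put $\rho(\alpha)=\pi(\alpha|_{A_2})$.

Multiplication gives a homomorphism $A_2\rtimes\Phi\to G$. As $\Phi$ is free, the spectral sequence of $A_2\rtimes\Phi$ reduces to exact sequences
\[
0\to H^1(\Phi,H^{2n}(A_2))\to H^{2n+1}(A_2\rtimes\Phi)\to H^{2n+1}(A_2).
\]
A class $\eta\in H^{2n+1}(G)$ vanishes on $A_2$, because the restriction factors through $A_3$. So $\eta$ pulls back to an element of $H^1(\Phi,H^{2n}(A_2))$. Let $\omega(\eta)$ be the image of this element under $\pi$. The spectral sequence is multiplicative, and the classes $\zeta$ pull back to classes inflated from $\Phi$. This gives (b) and (c).

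Finally, the kernel of $\Phi\to G$ is normally generated by $W+w_{c+1}\leq(d+4)D$ elements, which bounds $\dim H^2(G)$. The group $G$ has a central series with at most $W$ cyclic factors, so $\dim H^3(G)\leq\binom{W+2}3\leq(4D)^3$.
\end{proof}

\section{Groups of bounded rank}

Fix $k\geq2$. A \emph{datum} $(Q,A,T,e,\kappa)$ consists of a finite $p$-group $Q$, two finite $Q$-modules $A$ and $T$ that are free over $\Z/p^k$, and normalized cocycles $e\in Z^2(Q,A)$ and $\kappa\in Z^3(Q,T)$.

\begin{Defi}
A finite $p$-group $G$ \emph{realizes} this datum if there are an extension $N\to G\to Q$ and normalized cochains $\alpha\in C^1(G,A)$ and $\upsilon\in C^2(G,T)$ such that
\begin{itemize}
\item[(i)] $\delta\alpha$ and $\delta\upsilon$ are the inflations of $e$ and $\kappa$;
\item[(ii)] $H^*(N)$ is standard on $(x,y)$, where the $x_i$ and $y_i$ are the components of $\alpha|_N$ and $\upsilon|_N$ modulo $p$.
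\end{itemize}
\end{Defi}

This condition depends only on the cohomology classes of $e$ and $\kappa$, since we may add inflated cochains to $\alpha$ and $\upsilon$.

\begin{Thm}\label{thm:datum}
Suppose that $2\ell<p^k$. If $G$ and $G'$ realize the same datum, then $H^*(G)/H^{>\ell}(G)\cong H^*(G')/H^{>\ell}(G')$ as graded algebras.
\end{Thm}

\begin{proof}
Let $Y$ be the simplicial set whose $n$-simplices are the triples $(\sigma,a,t)$, where $\sigma\colon\Delta[n]\to BQ$ is a simplex and $a\in C^1(\Delta[n];\sigma^*A)$, $t\in C^2(\Delta[n];\sigma^*T)$ are normalized cochains with $\delta a=\sigma^*e$ and $\delta t=\sigma^*\kappa$. The cochains $\alpha$ and $\upsilon$ define a map $BG\to Y$ over $BQ$.

The fibre of $Y$ over a simplex $\sigma$ is an affine space over $\Z/p^k$, and the simplicial operators are affine maps. Let $\mathcal P_w(Y)\subseteq C^*(Y;\F_p)$ consist of the cochains that are polynomial of degree at most $w$ on each fibre, that is, killed by any $w+1$ difference operators. This is a subcomplex, and $\mathcal P_w(Y)\cup\mathcal P_{w'}(Y)\subseteq\mathcal P_{w+w'}(Y)$.

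We claim that, for $w<p^k$, the map $H^i(\mathcal P_w(Y))\to H^i(G)$ is bijective when $i\leq w$. The theorem follows from this. Indeed, in degrees at most $\ell$ the algebra $H^*(G)$ is then described by the product $\mathcal P_\ell(Y)\otimes\mathcal P_\ell(Y)\to\mathcal P_{2\ell}(Y)$ and the inclusion $\mathcal P_\ell(Y)\subseteq\mathcal P_{2\ell}(Y)$, and these depend only on the datum.

To prove the claim, pull back along $EQ\to BQ$. We obtain a $Q$-map $EG/N\to\widetilde Y$, and so a map
\[
g\colon\mathcal P_w(\widetilde Y)\to C^*(EG/N;\F_p)
\]
of non-negative complexes of free, hence injective, $\F_pQ$-modules. On invariants, $g$ is the map $\mathcal P_w(Y)\to C^*(BG;\F_p)$. It is enough to show that $H^i(g)$ is injective for all $i$ and surjective for $i\leq w$. For then the cone of $g$ is exact in degrees at most $w$, and so is its complex of invariants.

On $EQ$ the cocycles $e$ and $\kappa$ are coboundaries. Hence there is a fibrewise affine isomorphism $\widetilde Y\cong EQ\times\mathcal A$, where $\mathcal A$ is the simplicial abelian group $K(A,1)\times K(T,2)$. By the Eilenberg--Zilber theorem, the cohomology of $\mathcal P_w(\widetilde Y)$ is dual to the homotopy of $\F_p[\mathcal A]/\mathfrak a^{w+1}$, where $\mathfrak a$ is the augmentation ideal.

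In each simplicial degree $\mathcal A$ is free over $\Z/p^k$. So $\mathfrak a^m/\mathfrak a^{m+1}=\Sym^m(\mathcal A/p)$ for $m<p^k$. By the d\'ecalage isomorphisms \cite[I.4.3.2.1]{Ill}, the homotopy of this simplicial vector space is
\[
\bigoplus_{u+v=m}\Lambda^u(A/p)\otimes\Gamma^v(T/p),
\]
where $\Gamma$ denotes divided powers. Thus the total dimension of $H^*(\mathcal P_w(\widetilde Y))$ is at most the number of non-zero monomials of length at most $w$ in $\Lambda(x)\otimes\F_p[y]=H^*(N)$.

On the other hand, the components modulo $p$ of the tautological cocycles of $K(A,1)$ and $K(T,2)$ lie in $\mathcal P_1(\widetilde Y)$, and they map to the $x_i$ and $y_i$. So all these monomials lie in the image of $H^*(g)$. Therefore $H^*(g)$ is injective, and its image contains $H^i(N)$ for $i\leq w$.
\end{proof}

\begin{Prop}\label{prop:realize}
Let $r,k\geq2$. Every finite $p$-group $G$ of rank at most $r$ realizes a datum in which $A$ and $T$ have rank at most $r$ and $\log_p|Q|=O(r^2k)$.
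\end{Prop}

\begin{proof}
Let $N_0$ be the subgroup given by Theorem \ref{thm:Sy}(a), and put $N_j=N_0^{p^j}$. The numbers $d(N_j)$ are non-increasing and lie between $0$ and $r$. So there is $j$ with $1\leq j\leq1+5kr$ such that the groups $U_i=N_{j+i}$, for $0\leq i\leq5k$, all have the same number $h$ of generators.

For $i<5k$ we have $U_i/U_{i+2}\cong(\Z/p^2)^h$, so $H^*(U_i)$ is standard by Theorem \ref{thm:Sy}(b). Restriction to $U_{i+1}$ kills $H^1(U_i)$, and $H^*(U_{i+1})$ is a finite module over $H^*(U_i)$. It follows that polynomial generators $y_1,\dots,y_h$ for $U_0$ restrict to polynomial generators for each $U_i$ with $i<5k$. It also follows that restriction from $U_i$ to $U_{i+1}$ is zero in odd degrees, and has image $\langle y_1,\dots,y_h\rangle$ in degree two. By induction on $t$, using the long exact coefficient sequences,
\begin{equation}\label{eq:odd}
H^{\mathrm{odd}}(U_i;\Z/p^t)\to H^{\mathrm{odd}}(U_{i+t};\Z/p^t)\quad\text{is zero for }i+t\leq5k.
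\end{equation}
In particular, the obstruction in $H^3(U_0;\Z/p^{k-1})$ to lifting $y_l$ vanishes on $U_k$. Let $\tilde y_l\in H^2(U_k;\Z/p^k)$ be a lift.

Let $S$ be the image of $H^2(U_k;\Z/p^k)\to H^2(U_{2k};\Z/p^k)$. It is a $G$-submodule, and we claim that it is free over $\Z/p^k$ on the $\tilde y_l$. Take a class on $U_k$ and restrict it to $U_{k+1}$. After subtracting a combination of the $\tilde y_l$, it vanishes modulo $p$, so it comes from $H^2(U_{k+1};\Z/p^{k-1})$. Repeating this step $k$ times shows that the $\tilde y_l$ span $S$. If they were dependent, then some non-zero combination of the $y_l$ would lie in the kernel of $H^2(U_{2k})\to H^2(U_{2k};\Z/p^k)$. It would then be the Bockstein of a class in $H^1(U_{2k};\Z/p^{k-1})$, and would vanish on $U_{3k}$ by \eqref{eq:odd}. This is a contradiction.

Put $T=\Hom(S,\Z/p^k)$, a $G$-module on which $U_{2k}$ acts trivially. The inclusion of $S$ defines a $G$-invariant class $u\in H^2(U_{2k};T)$ with components $\tilde y_l$. Let $N=U_{3k}$ and $Q=G/N$. The map $H^1(U_{2k};T)\to H^1(N;T)$ is zero. So, by naturality, $d_2(u|_N)=0$ in the spectral sequence of $N\to G\to Q$ with coefficients in $T$. Thus $u|_N$ is transgressive, and this provides $\upsilon$ and $\kappa$.

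Finally, $A=N/N^{p^k}$ is isomorphic to $(\Z/p^k)^h$. The extension $G/N^{p^k}$ of $A$ by $Q$ provides $\alpha$ and $e$. We have $|Q|\leq qp^{r(j+3k)}$, as required.
\end{proof}

\section{Main results and further work}

\begin{proof}[Proof of the Main Theorem]
Part (a) is Proposition \ref{prop:upper}. For (b) it suffices to prove that
\begin{equation}\label{eq:lower}
\log_p\nu(p,d,c)\geq(1/4-o(1))D^2,
\end{equation}
uniformly in $p$, in two situations: as $d\to\infty$, uniformly in $c$; and as $c\to\infty$ with $d$ fixed. In both situations $D\to\infty$ and $w_c\sim D$.

\emph{Case 1: $d\to\infty$.} If $c=2$, take $t=\lfloor w_2/2\rfloor$ in Lemma \ref{lem:class2}. Now let $c\geq3$, $j=1$ and $B=\gamma_{c-1}$. Given a subspace $\Sigma$ of $\gamma_c/p\gamma_c$, lift it to a direct summand $\widetilde\Sigma$ of $\gamma_c$, and put
\[
L=pB+\widetilde\Sigma,\qquad M=B/L.
\]
The images of $pB$ and $\widetilde\Sigma$ in $\bar L$ are complementary submodules, and the first is isomorphic to $M$. The space $U=M/IM=B/(pB+\gamma_c)$ has dimension $w_{c-1}$ and does not depend on $\Sigma$. The commutator map $V\otimes U\to\gamma_c/p\gamma_c$ is onto, and $\ker\mu$ is the preimage of $\Sigma$. So, by Lemma \ref{lem:ext}, different subspaces $\Sigma$ give different kernels for the product
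\[
\beta\colon U^*\otimes V^*\to H^1(\Phi,M^*).
\]

Let $G$ be given by Lemma \ref{lem:retract}. Then $\beta$ occurs in $H^*(G)$, with $X=V^*$, $a=1$, $X'=U^*$ and $b=2$. Indeed, the maps $\iota$ embed it in $H^2(G)\rightrightarrows H^3(G)$, and the maps $\rho$ and $\omega$, followed by the projection $\bar L^*\to M^*$, form a retraction. By Lemma \ref{lem:KS},
\[
\log_p\nu(p,d,c)\geq\lfloor w_c^2/4\rfloor-d^2-w_{c-1}^2-w_{c-1}\log_2((d+4)D+1).
\]
Since $w_{c-1}\leq2D/d$ and $D\geq d^3/3$, this gives \eqref{eq:lower}.

\emph{Case 2: $d$ is fixed and $c\to\infty$.} Fix $j\geq1$ and let $c>2j$. Let $\mathcal I$ be the augmentation ideal of $\Z_p[[\Phi]]$, and put $\mathcal O=\Z_p[[\Phi]]/\mathcal I^{j+1}$. Then $B=\gamma_{c-j}$ is an $\mathcal O$-module. We first find a large free submodule of it.

The kernel of the surjection $\mathcal I^j/\mathcal I^{j+1}\otimes B/\mathcal IB\to\gamma_c$ has rank $d^jw_{c-j}-w_c=o(D)$. So it is contained in $\mathcal I^j/\mathcal I^{j+1}\otimes B_0$ for some $B_0\subseteq B/\mathcal IB$ of rank $o(D)$. Choose $u_0,\dots,u_n\in B$, with $n\sim d^{-j}D$, that are independent modulo $\mathcal IB$ and whose span there meets $B_0$ trivially. The resulting map $\mathcal O^{n+1}\to B$ is injective on $\mathcal I^j\mathcal O^{n+1}$. Every non-zero element of $\mathcal O^{n+1}$ has a non-zero multiple, by a power of $f_1-1$, in $\mathcal I^j\mathcal O^{n+1}$. So the map is injective.

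Put $B_1=\bigoplus_{i\geq1}\mathcal Ou_i$ and $B_2=\mathcal O(f_1-1)u_0$. Then $B_2/pB_2\cong M_j$. Let $U=\F_p^n$. Given a subspace $\Sigma$ of $V^{\otimes j}\otimes U=\mathcal I^jB_1/p\mathcal I^jB_1$, lift it to a direct summand $\widetilde\Sigma$ of $\mathcal I^jB_1$, and put
\[
L=(pB_1+\widetilde\Sigma)\oplus B_2,\qquad M=B_1/(pB_1+\widetilde\Sigma).
\]
As before, $M\oplus M_j$ is a direct summand of $\bar L$. Hence $M_j^*\otimes M^*$ is a direct summand of $S^2$. We have $M/IM=U$ and $\ker\mu=\Sigma$. So, by Lemma \ref{lem:ext}, different subspaces $\Sigma$ give different kernels for
\[
\beta\colon(V^{\otimes j})^*\otimes U^*\to H^1(\Phi,M_j^*\otimes M^*).
\]

Let $G$ be given by Lemma \ref{lem:retract}. Then $\beta$ occurs in $H^*(G)$, with $X=U^*$, $a=2$, $X'=(V^{\otimes j})^*$ and $b=3$. The maps $\iota$ embed it in $H^3(G)\rightrightarrows H^5(G)$, and the maps $\omega$, followed by the projections $S^1\to M_j^*$ and $S^2\to M_j^*\otimes M^*$, form a retraction. By Lemma \ref{lem:KS},
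\begin{align*}
\log_p\nu(p,d,c)&\geq\lfloor(nd^j)^2/4\rfloor-n(d+4)D-d^{2j}-d^j\log_2((4D)^3+1)\\
&=\bigl(1/4-(d+4)d^{-j}-o(1)\bigr)D^2.
\end{align*}
As $j$ is arbitrary, \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
A group of order $p^r$ has rank at most $r$. So the lower bound follows from Lemma \ref{lem:class2} with $d=\lceil2r/3\rceil$ and $t=r-d$, after enlarging $C$ to cover small $r$.

For the upper bound, take $\ell$ as in Theorem \ref{thm:Sy}(d), and let $k$ be minimal with $p^k>2\ell$. Then $k=O(r\log r)$. By Theorems \ref{thm:Sy}(d) and \ref{thm:datum}, groups of rank at most $r$ that realize the same datum have isomorphic cohomology algebras. It remains to count the data of Proposition \ref{prop:realize}.

The group $Q$ has rank at most $r$ and order at most $p^n$, where $n=O(r^2k)$. It is built by at most $n$ central extensions by $\Z/p$, each chosen from at most $p^{b_2}$ classes. So there are at most $(n+1)p^{nb_2}$ groups $Q$. Since $d(Q)\leq r$, there are at most $(r+1)p^{kr^3}$ choices for each of $A$ and $T$. These modules have length at most $kr$, so there are at most $p^{kr(b_2+b_3)}$ choices for the classes of $e$ and $\kappa$. Now $b_2=O((r\log r)^2)$ and $b_3=O((r\log r)^3)$, so the total is $p^{O(r^5\log^4r)}$.
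\end{proof}

\begin{proof}[Proof of Theorem C]
The groups $G_n$ have bounded rank. Choose $\ell$ and $k$ for this rank as in the previous proof, and let $n\geq k$. Put $c_n=\rho+p^n\eta$ and $N=T/p^nT_0$. The projection $G_n=N\times P\to N$ is a normalized cochain whose coboundary is the inflation of $-c_n$. Lift it to a normalized cochain $\alpha\in C^1(G_n,T)$, and put
\[
\upsilon=p^{-n}(\delta\alpha+c_n)\in C^2(G_n,T_0).
\]
Then $\delta\upsilon=\delta\eta$, and $\delta\alpha\equiv-\rho$ modulo $p^kT$. On $N$, the cochain $\upsilon$ represents the extension $p^nT_0\to T\to N$. By Lemma \ref{lem:standard}, the group $G_n$ therefore realizes the datum
\[
(P,\;T/p^kT,\;T_0/p^kT_0,\;-\rho,\;\delta\eta),
\]
which does not depend on $n$. Theorems \ref{thm:Sy}(d) and \ref{thm:datum} finish the proof.
\end{proof}

Two gaps remain. The constants $1/4$ and $360$ in the Main Theorem do not match, and we have not tried to optimize the second.

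\begin{Que}
Does $D^{-2}\log_p\nu(p,d,c)$ converge as $d\to\infty$, for fixed $p$ and $c$? If so, what is the limit?
\end{Que}

In Theorem B even the order of the exponent is left open. The proof allows every class $\kappa\in H^3(Q,T)$, and keeps $O(r\log r)$ of its $p$-adic digits. By contrast, Theorem \ref{thm:compare} needs only boundedly many digits in the last layer of the lower central series, and this is what makes the Main Theorem sharp.

\begin{Que}
Is $\log_p\nu_{\rk}(p,r)=r^{3+o(1)}$, uniformly in $p$?
\end{Que}

\end{document}
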